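# BPS strings, short multiplets and the energy gap in β-deformed toric AdS/CFT

Claude

*Autonomous unpublished manuscript*

**Abstract**

We find all classical BPS closed strings, point-like or extended, in the real TsT deformations of $AdS_5\times X$, for every smooth toric Sasaki–Einstein manifold $X$. The geodesics on the edges of the toric cone exist for all values of the deformation parameters, contrary to an earlier claim. In the supersymmetric case the other BPS strings exist exactly when $\beta$ times the flavour charges is integral. We then compute the Hochschild and cyclic homology of the deformed quiver theory for every $\beta$. In each nonzero charge sector the Hochschild homology equals the homology of the space of BPS strings. Finally, for charges in the interior of the cone, we study the minimal energy over all closed strings. We determine its excess over the BPS bound up to uniform constants for any twist, asymptotically for small twist, and exactly for small level-matched twist.

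## 1 Introduction

D3-branes at the tip of a toric Calabi–Yau cone give an infinite family of $\mathcal N=1$ gauge/gravity dualities. The background is $AdS_5\times X$, with $X$ Sasaki–Einstein, and the field theory is a quiver described by a dimer model [1]. The BPS geodesics follow the Reeb vector, and their charges fill the same cone as those of the chiral mesons [2].

Each of these theories has an exactly marginal $\beta$-deformation, whose dual is obtained by a TsT transformation [3, 4]. Strings in the new background are equivalent to undeformed strings with a charge-dependent twist in their boundary conditions [5, 6]. For the deformed sphere, BPS geodesics and wound BPS strings at rational $\beta$ were found in [4]. Circular strings and the three-parameter deformation were studied in [7].

Less is known for other toric manifolds. Supersymmetric D-brane probes and the mesonic moduli space were analysed in [8]. Giataganas [9] studied point-like BPS strings in the deformed $Y^{p,q}$. He found that they sit on the edges of the toric cone, and concluded that on each manifold they exist only for special values of the deformation parameter. He also asked for the dual operators and for the extension to several parameters.

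On the field theory side, short single-trace multiplets are counted by the cyclic homology of the algebra of F-terms [10, 11]. For toric quivers this homology is known at $\beta=0$ [11, 12], and for $\mathbb C^3$ the deformed algebra is a quantum affine space, whose homology is classical [13]. The prediction of [14] for finite deformations assumes a holomorphic function with nowhere vanishing differential, which excludes the pure $\beta$-deformation. The BPS spectra of two families of orbifold theories have recently been determined at the orbifold point [15].

In this paper we treat every smooth toric $X$ and every real deformation. We first classify the strings that saturate the BPS bound, without an ansatz and allowing spin in $AdS_5$. The edge geodesics always exist, and the restriction found in [9] comes from a coordinate singularity. There are also wound BPS strings over the rest of the cone.

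We next compute the homology of the deformed quiver for all $\beta$, including the rational values where it jumps. It agrees, charge by charge, with the homology of the space of BPS strings. This comparison is finer than the superconformal index, which does not depend on $\beta$.

We then turn to the lifted charges. The cost of lifting is controlled by an explicit minimum over a lattice. When the twist is small and level-matched, we prove that a rigid circular string has the least energy among all closed strings with the same charges. All our statements about strings are classical.

Section 2 describes the backgrounds and the gauge theories. Sections 3, 4 and 5 contain the three results, each stated precisely at the end of its derivation, and section 6 discusses their scope. Appendix A derives the Hamiltonian, and Appendix B lists the known facts about dimer models that we use.

## 2 Deformed toric backgrounds and their dual gauge theories

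Let $X$ be a smooth toric Sasaki–Einstein five-manifold with metric $g$, unit Reeb vector $\xi$ and contact form $\eta=g(\xi,\cdot)$. The torus $T=\mathfrak t/2\pi\Lambda$ acts effectively, with moment map $\mu\cdot v=\eta(v)$ for $v\in\mathfrak t$. We recall the standard description [16, 17]. The fibres of $\mu$ are the $T$-orbits, and its image is the polygon
$$P=\{\mu\in\mathcal C:\ \mu\cdot\xi=1\},\qquad \mathcal C=\{J\in\mathfrak t^*:\ J\cdot v_a\ge0\ \text{ for all } a\}.$$
We choose a basis $e_1,e_2,e_3$ of $\Lambda$ in which every primitive normal $v_a$ has first component $1$. The flavour charges are then $J_{\rm fl}=(J_2,J_3)$, and the R-charge is given by $J_\xi:=J\cdot\xi=\frac32R$.

A nonzero $J\in\mathcal C$ lies in the relative interior of a unique face $F$, which is an edge, a facet or the whole cone. The stabilizer of a point over this relative interior is the connected subtorus with Lie algebra $\mathfrak t_F=F^\perp$. Over the interior of $P$,
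$$g=\tfrac14\,d\mu\cdot G^{-1}d\mu+d\phi\cdot G\,d\phi,\qquad G(\mu)\,\xi=\mu,\qquad \eta=\mu\cdot d\phi .\tag{2.1}$$
We will not need the explicit form of the matrix $G(\mu)$.

A general three-parameter TsT transformation is specified by $\Theta\in\wedge^2\mathfrak t$. We regard it both as a skew map $\mathfrak t^*\to\mathfrak t$ and as a bivector field on $X$. The deformed metric and B-field are
$$(\tilde g+B)^{-1}=g^{-1}+\sqrt\lambda\,\Theta ,\tag{2.2}$$
where $\sqrt\lambda$ is the squared $AdS$ radius in string units. They are smooth on all of $X$. Supersymmetry is preserved for
$$\Theta=\beta\,e_2\wedge e_3,\qquad \Theta J=\beta\,(0,J_3,-J_2).\tag{2.3}$$

Write the $AdS_5$ metric as $-N^2dt^2+ds^2(H^4)$, with $N=\cosh\rho$. In the gauge $t=\tau$, a closed string is a smooth loop $x(\sigma)$ in $H^4\times X$ together with a momentum $p(\sigma)$. We take its energy density to be nowhere zero. Let $\langle\cdot\rangle$ be the average over $\sigma\in[0,2\pi]$, and define $p_\phi\in\mathfrak t^*$ by $p_\phi\cdot v=p(v)$. Appendix A gives
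$$E=\sqrt\lambda\,\Big\langle N\sqrt{|p|^2+|Dx|^2}\Big\rangle,\qquad J=\sqrt\lambda\,\langle p_\phi\rangle,\qquad Dx=x'+\sqrt\lambda\,\Theta p_\phi ,\tag{2.4}$$
with the constraint
$$p\cdot Dx=0 .\tag{2.5}$$
Here and below, norms are taken in the undeformed metric.

The dual theory is given by a consistent dimer quiver on a two-torus. Let $A$ be its path algebra modulo the F-terms. Each arrow has a flavour charge $h\in\mathbb Z^2$, and the sum of these charges along a closed path is its homology class $J_{\rm fl}$. The deformation (2.3) replaces the product of paths by [4, 8]
$$u*u'=e^{i\pi\beta\,h(u)\wedge h(u')}\,uu' .\tag{2.6}$$
The algebra $A_\beta=(A,*)$ is the F-term algebra of the deformed superpotential. The convention for the sign of $\beta$ will play no role.

## 3 BPS solutions

In this section we derive the BPS bound and find every string that saturates it.

### 3.1 The general solution

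Let $\varphi_1,\varphi_2$ be the two rotation angles of $H^4$, with spins $S_1,S_2$. The Killing vector
$$k=\partial_{\varphi_1}+\partial_{\varphi_2}+\xi$$
has $|k|^2=\sinh^2\rho+1=N^2$. Therefore, pointwise,
$$p(k)\le N|p|\le N\sqrt{|p|^2+|Dx|^2},$$
and averaging gives
$$E\ge S_1+S_2+J_\xi .\tag{3.1}$$
We call a string BPS if it saturates (3.1). This happens exactly when $Dx=0$ and $p=c(\sigma)\,g(k,\cdot)$ with $c>0$. We reparametrize $\sigma$ so that $c$ is constant.

The $H^4$ component of $Dx=0$ says that the string occupies a single point of $H^4$. The $X$ component reads
$$x'=-\sqrt\lambda\,c\,\Theta\mu(x).$$
So the string lies in one $T$-orbit and $\mu$ is constant along it. By (2.4), $J=\sqrt\lambda\,c\,\mu$. Hence $\mu=J/J_\xi$ and $x'=-\Theta J$. The constraint (2.5) holds automatically.

It remains to find the time dependence. The functional $E-S_1-S_2-J_\xi$ is non-negative on the whole phase space and vanishes on these configurations, so its differential vanishes there too. Hamilton's equations therefore reduce to the flow of $k$, and on $X$
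$$x(\tau,\sigma)=\exp(\tau\xi-\sigma\,\Theta J)\,x_0 .\tag{3.2}$$
The string closes if and only if $x_0$ belongs to
$$\mathcal M_J=\{x_0\in X:\ \mu(x_0)=J/J_\xi,\ \ \exp(2\pi\Theta J)\,x_0=x_0\}.\tag{3.3}$$
We set $\mathcal M_J=\emptyset$ for $J\notin\mathcal C$. The description of the stabilizers in section 2 now gives the classification.

**Result 1.** *For every $\Theta$, the BPS strings are exactly the solutions (3.2) with $x_0\in\mathcal M_J$, placed at a point of $H^4$ that moves along $\partial_{\varphi_1}+\partial_{\varphi_2}$. They exist if and only if $J\in\mathcal C\setminus\{0\}$ and*
$$\Theta J\in\Lambda+\mathfrak t_F ,\tag{3.4}$$
*where $F$ is the face containing $J$ in its relative interior. In that case $\mathcal M_J$ is a torus of dimension $\dim F$. The strings are point-like exactly when $\Theta J\in\mathfrak t_F$.*

### 3.2 One and three deformation parameters

On an edge we have $\mathfrak t_F=J^\perp$, and $J\cdot\Theta J=0$. So every edge carries a BPS geodesic for every $\Theta$.

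For the supersymmetric deformation (2.3), the first component of $\Theta J$ vanishes. On a facet, (3.4) reads $\Theta J=m+rv_a$ with $m\in\Lambda$ and $r\in\mathbb R$. Its first component forces $r\in\mathbb Z$. Thus on facets, as in the interior, the condition is
$$\beta J_{\rm fl}\in\mathbb Z^2 .\tag{3.5}$$
For $\beta\neq0$, the point-like solutions are those on the edges and on the interior ray $J_{\rm fl}=0$. All the others are wound. For integer charges and irrational $\beta$ only the point-like ones remain. If $\beta$ is rational with reduced denominator $n$, every charge in $\mathcal C$ with $J_{\rm fl}\in n\mathbb Z^2$ is also BPS.

For three parameters, write $\Theta J=\vartheta\times J$ with $0\ne\vartheta\in\mathfrak t^*$. In the interior, $\Theta J=0$ requires $J$ to be parallel to $\vartheta$. On the facet $a$, the vector $\vartheta\times J$ is proportional to $v_a$ exactly when $\vartheta\cdot v_a=0$. The point-like solutions therefore lie on the edges, on the line $\mathbb R\vartheta$ where it meets $\mathcal C$, and on every facet with $\vartheta\cdot v_a=0$. This answers the question about several parameters raised in [9].

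### 3.3 The $Y^{p,q}$ manifolds

We use the coordinates $(y,\theta,\phi,\psi,\alpha)$ of [9], where $\alpha$ has period $2\pi\ell$ and $a$ is the metric parameter. The flavour generators can be taken as [18]
$$e_2=\partial_\phi-\tfrac12(p-q)\ell\,\partial_\alpha,\qquad e_3=\ell\,\partial_\alpha .$$
The parameter of [9] is then $\hat\gamma=\pm\ell\beta\sqrt\lambda$, and (3.5) becomes
$$\beta\ell J_\alpha\in\mathbb Z,\qquad \beta\big(J_\phi-\tfrac12(p-q)\ell J_\alpha\big)\in\mathbb Z .$$
The ray $J_{\rm fl}=0$ is the solution at $y=0$, $\theta=\pi/2$ that was noticed in [9] and set aside.

The four edges are at $\theta=0,\pi$ and $y=y_\pm$, where $y_\pm$ are roots of $a-3y^2+2y^3$. At $\theta=0,\pi$,
$$\tilde g_{\alpha\alpha}=\frac{w}{1+\hat\gamma^2Z},\qquad w=\frac{2(a-y^2)}{1-y},\qquad Z=\frac{2(a-3y^2+2y^3)}{9(1-y)} .$$
At $y=y_\pm$ one finds $w=4y^2$, $w'=-4y$, $Z=0$ and $Z'=-4y/3$. Hence
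$$\partial_y\tilde g_{\alpha\alpha}=-4y\left(1-\tfrac43\hat\gamma^2y^2\right).$$
Setting this to zero gives $y_\pm^2=3/(4\hat\gamma^2)$, which is the restriction obtained in [9].

However, $y$ is not a regular coordinate at $y_\pm$. In terms of a regular radial coordinate $r$ we have $y-y_\pm\propto r^2$. The force is proportional to $r\,\partial_y\tilde g_{\alpha\alpha}$, and it vanishes at $r=0$ for every $\hat\gamma$. As a check, each edge circle is a component of the fixed set of a two-torus of isometries of $\tilde g$, so it must be a geodesic.

## 4 BPS operators

We now count the short multiplets of the theory with deformation (2.3). According to [10, 11], the cyclic homology groups $HC_0$, $HC_1$ and $HC_2$ of the F-term algebra count chiral scalar, semi-conserved scalar and semi-conserved spinor single-trace multiplets. We first compute the Hochschild homology $HH_n(A_\beta)_J$ at a fixed charge $0\neq J\in\Lambda^*$. The facts (B1)–(B3) used below are stated in Appendix B.

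### 4.1 Reduction to a finite complex

Relative to the span of the vertices, Hochschild chains of charge $J$ are spanned by tensors $u_0\otimes\dots\otimes u_n$ of paths whose product is a closed path of charge $J$. Define
$$\chi(u)=\exp\big(2\pi i\beta\,h(u)\wedge J_{\rm fl}\big),$$
and multiply each chain by the phase $\exp\big(i\pi\beta\sum_{k<l}h(u_k)\wedge h(u_l)\big)$. This turns the terms of the differential that multiply neighbours with $*$ into those of the undeformed algebra. Since $\sum_kh(u_k)=J_{\rm fl}$, the last term becomes
$$(-1)^n\chi(u_n)\,u_nu_0\otimes u_1\otimes\dots\otimes u_{n-1}.$$
Consequently
$$HH_n(A_\beta)_J\cong HH_n(A,{}_\chi A)_J ,\tag{4.1}$$
where ${}_\chi A$ is $A$ with the left action of a path $u$ multiplied by $\chi(u)$.

We compute the right-hand side with the resolution (B3). In degrees $0,1,2,3$ its generators are the vertices $i$, the arrows $b$, the relations $r_b=r_b^+-r_b^-$ and the face cycles $\omega_i$. Each generator contributes one basis vector if it can be completed by a path in $A$ to a closed path of charge $J$, and none otherwise.

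By (B1), the completion exists exactly when the degree of the generator in each corner matching $P_a$ is at most $J\cdot v_a$. The degrees of the four types of generator are
$$0,\qquad P_a(b),\qquad 1-P_a(b),\qquad 1,$$
where $P_a(b)$ is $1$ if $b\in P_a$ and $0$ otherwise.

If $J\notin\mathcal C$ the complex is therefore zero. If $J\in\mathcal C$, the integers $J\cdot v_a$ impose a condition only for $a$ in the set $I=\{a:J\cdot v_a=0\}$. The complex contains:

- all the vertices;
- the arrows $b$ that lie in no $P_a$ with $a\in I$;
- the relations $r_b$ for which $b$ lies in every $P_a$ with $a\in I$;
- the cycles $\omega_i$ if and only if $I$ is empty.

Its first two differentials are
$$d[b]=[\mathrm{head}\,b]-\chi(b)[\mathrm{tail}\,b],\qquad d[r_b]=\sum_{r_b^+=ub'u'}\chi(u')[b']-\sum_{r_b^-=ub'u'}\chi(u')[b'] ,\tag{4.2}$$
where $b'$ runs over the arrows of the path. These are the cellular boundary maps for the rank-one local system with parallel transport $\chi$. This local system is trivial on the dimer torus exactly when (3.5) holds.

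### 4.2 The three types of face

*Facets.* Here $I=\{a\}$. Deleting an arrow $b\in P_a$ merges its two adjacent faces into a disc bounded by $r_b^+$ and $r_b^-$. Every face contains exactly one arrow of $P_a$, so these discs form a cell decomposition of the dimer torus. Our complex is its cellular chain complex, and the homology is $H_*(T^2;\chi)$.

*Edges.* Here $I=\{a,a+1\}$. The complex consists of all vertices, the arrows outside $P_a\cup P_{a+1}$, and the merged discs for $b\in P_a\cap P_{a+1}$. By (B2), the omitted faces and arrows form an open band around one non-contractible simple closed curve, of class $z$. What remains is homotopy equivalent to a circle of class $z$.

The difference $P_a-P_{a+1}$ evaluates on a closed path to its intersection number with this curve, up to an overall sign. Since $J\cdot(v_a-v_{a+1})=0$, we get $z\wedge J_{\rm fl}=0$. So $\chi$ is trivial on the circle, and the homology is $H_*(S^1)$ for every $\beta$.

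*Interior.* Now all generators are present. The complex is unchanged if the coefficients $A$ are replaced by $\hat A=A[\omega^{-1}]$, where $\omega=\sum_i\omega_i$ is central and $\chi(\omega_i)=1$. Central localization is flat, so the complex computes $HH_*(\hat A,{}_\chi\hat A)_J$. The same localization is used for the undeformed algebra in [12].

By (B1), $\hat A$ is a matrix algebra over the Laurent ring $\mathbb C[\Lambda^*]$, and Morita invariance lets us replace it by this ring. In charge $J$ we are left with the Koszul complex of the three numbers $1-\chi(e^i)$, where $e^i$ is a basis of $\Lambda^*$. Its homology is $H_*(T^3;\chi)$.

The homology of a torus with coefficients in a non-trivial rank-one local system vanishes. In all three cases we have therefore obtained the homology of the space $\mathcal M_J$ of section 3.

To pass to cyclic homology, grade $A_\beta$ by $\sum_aP_a$. Every nonzero $J\in\mathcal C$ has positive degree. In positive degree Connes' sequence breaks into the short exact sequences [19, Theorem 4.1.13]
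$$0\to HC_{n-1}\to HH_n\to HC_n\to0 .$$
So the Poincaré polynomial of $HC_*$ is that of $HH_*$ divided by $1+t$.

**Result 2.** *For every smooth toric $X$, every real $\beta$ and every nonzero $J\in\Lambda^*$,*
$$HH_n(A_\beta)_J\cong H_n(\mathcal M_J;\mathbb C).$$
*The cyclic homology of charge $J$ vanishes unless a BPS string of charge $J$ exists. When one exists, $\sum_nt^n\dim HC_n(A_\beta)_J=(1+t)^{\dim F-1}$:*

| Position of $J$ | Condition | $HC_0$ | $HC_1$ | $HC_2$ |
|---|---|---|---|---|
| edge | none | 1 | 0 | 0 |
| facet | $\beta J_{\rm fl}\in\mathbb Z^2$ | 1 | 1 | 0 |
| interior | $\beta J_{\rm fl}\in\mathbb Z^2$ | 1 | 2 | 1 |

In particular, each BPS string family with integer charges corresponds to exactly one chiral meson. Only the edges contribute to the alternating sum, so the index is independent of $\beta$, as it must be.

As a check, take $\mathbb C^3$ at R-charge 2. At $\beta=0$ the table gives ten marginal operators and the eight currents of $SU(3)$. At irrational $\beta$ the six facet charges drop out, leaving four marginal operators and two currents. This is the expected recombination for $SU(3)\to U(1)^2$.

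## 5 Non-BPS string solutions

In this section $\Theta$ is again arbitrary. Let $E_0(J)$ be the infimum of the energy over all closed strings with charges $J$, with any motion in $AdS_5$. Since energy and charges are conserved, it is enough to compare initial data that satisfy (2.5).

We fix a compact subset $K$ of the interior of $P$ and a number $M\ge1$. We take $J_\xi>0$ and write
$$\mu_0=J/J_\xi\in K,\qquad G_0=G(\mu_0),\qquad j=J_\xi/\sqrt\lambda .$$
The positive constants $C$, $c$ and $\epsilon$ depend only on $X$, $K$ and $M$, and not on $\Theta$, $\lambda$ or $J$. For a function $f(\sigma)$ we put $\bar f=\langle f\rangle$ and $\delta f=f-\bar f$.

### 5.1 Strings close to the bound

Choose $\sigma$ so that $|p|^2+|Dx|^2=\kappa^2$ is constant, and set $\hat p=p-j\eta$. Using $\langle\hat p(\xi)\rangle=0$ and $N\ge1$, we obtain
$$\frac{E^2-J_\xi^2}{\lambda}\ \ge\ \mathcal E:=\kappa^2-j^2=\big\langle|\hat p|^2+|Dx|^2\big\rangle .\tag{5.1}$$
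The moment map is $T$-invariant, so $|\mu'|\le C|Dx|$. Also $\langle\hat p_\phi\rangle=j(\mu_0-\bar\mu)$. Hence
$$\sup|\delta\mu|\le C\sqrt{\mathcal E},\qquad |\bar\mu-\mu_0|\le C\sqrt{\mathcal E}/j .\tag{5.2}$$

We claim that, for small enough $\epsilon$, the condition
$$\mathcal E\le\min(\epsilon,Mj^2)\tag{5.3}$$
confines $\mu(\sigma)$ to a fixed compact convex subset of the interior of $P$.

The function $l_a=\mu\cdot v_a$ is smooth and non-negative on the compact manifold $X$, so $|dl_a|^2\le Cl_a$. From $dl_a=-\iota_{v_a}d\eta$ we have $|dl_a|^2=4(|v_a|^2-l_a^2)$. Together these give
$$|v_a|^2\le C\,\mu\cdot v_a .\tag{5.4}$$
Applying Cauchy–Schwarz to $\langle\hat p(v_a)\rangle$ and using (5.3), we find
$$(\mu_0\cdot v_a-\bar\mu\cdot v_a)^2\le CM\,\bar\mu\cdot v_a .$$
Since $\mu_0\cdot v_a$ is bounded below on $K$, so is $\bar\mu\cdot v_a$. The first estimate in (5.2) then proves the claim.

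Under (5.3) we can therefore use the coordinates (2.1). The components of $Dx$ on $X$ are $\mu'$ and
$$u=\phi'+\sqrt\lambda\,\Theta p_\phi,\qquad\text{with}\qquad \bar u\in\Theta J+\Lambda .\tag{5.5}$$
We call $\bar u$ the twist. If $(z,p_z)$ denote the $H^4$ variables, the constraint is
$$p_\phi\cdot u+p_\mu\cdot\mu'+p_z\cdot z'=0 .\tag{5.6}$$

### 5.2 The energy gap

Take $j\ge1$ and put $s=\sqrt{1+j^2}-j$, so that $s(s+2j)=1$. Define
$$\Gamma(J)=\min_{v\in\Theta J+\Lambda}\Big[\,v\cdot G_0v+2js\,|\mu_0\cdot v|\,\Big].\tag{5.7}$$
The coefficient $2js$ lies between $2(\sqrt2-1)$ and $1$. Since $\Lambda$ is a full lattice, $\Gamma\le C$.

*Lower bound.* Suppose $\mathcal E\le\epsilon$. By (5.2), freezing the metric at $\mu_0$ changes all norms by a factor $1+O(\sqrt{\mathcal E})$. In the frozen metric let
$$\mathcal X=\big\langle\tfrac14\mu'\cdot G_0^{-1}\mu'+\delta u\cdot G_0\,\delta u+|z'|^2\big\rangle,\qquad \mathcal Y=\big\langle|p_\mu|^2+\delta\hat p_\phi\cdot G_0^{-1}\delta\hat p_\phi+|p_z|^2\big\rangle .$$
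Then
$$(1+C\sqrt{\mathcal E})\,\mathcal E\ \ge\ \bar u\cdot G_0\bar u+\mathcal X+\mathcal Y .\tag{5.8}$$
Averaging (5.6), with $\bar p_\phi=j\mu_0$ and $\delta p_\phi=j\,\delta\mu+\delta\hat p_\phi$, gives
$$-j\,\mu_0\cdot\bar u=j\langle\delta\mu\cdot\delta u\rangle+\langle\delta\hat p_\phi\cdot\delta u+p_\mu\cdot\mu'+p_z\cdot z'\rangle .$$
Wirtinger's inequality bounds the first average:
$$|\langle\delta\mu\cdot\delta u\rangle|\le\langle\mu'\cdot G_0^{-1}\mu'\rangle^{1/2}\langle\delta u\cdot G_0\,\delta u\rangle^{1/2}\le\mathcal X .$$
The second is at most $\sqrt{\mathcal X\mathcal Y}$ in absolute value. Therefore
$$j\,|\mu_0\cdot\bar u|\le j\mathcal X+\tfrac12\big(s\mathcal X+\mathcal Y/s\big)=\frac{\mathcal X+\mathcal Y}{2s}.$$
Inserting this in (5.8) and using (5.5), we conclude that
$$(1+C\sqrt{\mathcal E})\,\mathcal E\ge\Gamma .$$
If instead $\mathcal E>\epsilon$, we use $\Gamma\le C$. In both cases, after adjusting the constants,
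$$\mathcal E\ge c\,\Gamma,\qquad \mathcal E\ge\Gamma-C\Gamma^{3/2}.\tag{5.9}$$

*Upper bound.* Let $v$ attain the minimum in (5.7). Choose $e\in\mathfrak t^*$ with $e\cdot\xi=0$ and $e\cdot G_0^{-1}e=1$. Put $f=G_0^{-1}e$, so that $e\cdot f=1$ and $\mu_0\cdot f=0$. At the centre of $AdS_5$ consider the data
$$\mu=\mu_0+2r\,e\cos\sigma,\qquad u=v+\tilde r f\cos\sigma+\nu\,\xi,$$
$$p_\phi=j\mu+sr\,e\cos\sigma,\qquad p_\mu=-\tfrac12s\tilde r f\sin\sigma,$$
where
$$(j+s)\,r\tilde r=-j\,\mu_0\cdot v,\qquad \nu=-r\tilde r\cos2\sigma-(2+s/j)\,r\,(e\cdot v)\cos\sigma .$$
Since $p_\phi\cdot\xi=j$, substitution shows that (5.6) holds pointwise. The charges are $J$. The function $\phi$ determined by (5.5) has $\langle\phi'\rangle=v-\Theta J\in\Lambda$, so the string is closed. By Cauchy–Schwarz its energy obeys
$$(E^2-J_\xi^2)/\lambda\le\langle|\hat p|^2+|Dx|^2\rangle .$$

For small $\Gamma$ we choose $|\tilde r|=r$. Then $r^2$, $|v|^2$ and $\nu$ are all $O(\Gamma)$, and
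$$\langle|\hat p|^2+|Dx|^2\rangle=v\cdot G_0v+(1+s^2)\,r^2+O(\Gamma^{3/2})=\Gamma+O(\Gamma^{3/2}).\tag{5.10}$$
In the last step we used $1+s^2=2s(j+s)$.

For $\Gamma\ge\epsilon$ we instead fix a small $r>0$, depending only on $K$, and solve for $\tilde r$. All terms are then bounded, so the left side of (5.10) is at most $C\Gamma$.

### 5.3 The exact dispersion relation

Now allow any $j>0$. Suppose that some $v\in\Theta J+\Lambda$ satisfies
$$J\cdot v=0,\qquad v\cdot G_0v\le\min(\epsilon,Mj^2).\tag{5.11}$$
Consider the rigid configurations at the centre of $AdS_5$ with constant $\mu$, $p_\mu=0$, $p_\phi=J/\sqrt\lambda$ and $u=v$. They satisfy the constraint, have winding $v-\Theta J$, and have $E^2=U(\mu)$, where
$$U(\mu)=J\cdot G^{-1}J+\lambda\,v\cdot Gv=J_\xi^2+J_\xi^2\,(\mu_0-\mu)\cdot G^{-1}(\mu_0-\mu)+\lambda\,v\cdot Gv .\tag{5.12}$$
By (5.4) and $J\cdot G^{-1}J\ge(J\cdot v_a)^2/|v_a|^2$, the function $U$ diverges at the boundary of $P$. It therefore has a minimum in the interior.

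We show that no other string does better. A string with $E^2\le U(\mu_0)$ has $\mathcal E\le v\cdot G_0v$, so (5.3) holds. Both $\bar u$ and $v$ are $O(\sqrt\epsilon)$ and they differ by a lattice vector. Hence $\bar u=v$ for small $\epsilon$.

Introduce the constant vectors $\zeta=G(\bar\mu)^{-1}\langle\hat p_\phi\rangle$ and $\zeta'=G(\bar\mu)\,v$, both of size $O(|v|)$. Pointwise,
$$\hat p_\phi\cdot G^{-1}\hat p_\phi\ge2\,\hat p_\phi\cdot\zeta-\zeta\cdot G\zeta,\qquad u\cdot Gu\ge2\,\zeta'\cdot u-\zeta'\cdot G^{-1}\zeta' .\tag{5.13}$$
In the Taylor expansion about $\bar\mu$ the linear term averages to zero, so
$$\langle G^{\pm1}\rangle=G(\bar\mu)^{\pm1}+O(\langle|\delta\mu|^2\rangle).$$
Averaging (5.13) and using $\langle\hat p_\phi\rangle=j(\mu_0-\bar\mu)$, we get
$$\mathcal E\ge\frac{U(\bar\mu)-J_\xi^2}{\lambda}+\big\langle\tfrac14\mu'\cdot G^{-1}\mu'\big\rangle-C|v|^2\langle|\delta\mu|^2\rangle+\big\langle|p_\mu|^2+|p_z|^2+|z'|^2\big\rangle .$$
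For small $\epsilon$, Wirtinger's inequality makes the negative term at most half of the term before it. So $E^2\ge U(\bar\mu)\ge\min U$.

Equality requires $\mu$ to be constant at a minimum of $U$, together with $p_\mu=p_z=z'=0$ and $N=1$. It also requires equality in (5.13), which makes $p_\phi$ and $u$ constant. This is the rigid configuration.

We collect (5.9), (5.10) and the last conclusion.

**Result 3.** *Let $\Theta$ be arbitrary, $J_\xi>0$ and $J/J_\xi\in K$.*

*(a) If $J_\xi\ge\sqrt\lambda$, then*
$$c\,\Gamma\le\frac{E_0^2-J_\xi^2}{\lambda}\le C\,\Gamma,\qquad \left|\frac{E_0^2-J_\xi^2}{\lambda}-\Gamma\right|\le C\,\Gamma^{3/2}.$$

*(b) If some $v\in\Theta J+\Lambda$ satisfies (5.11), then*
$$E_0^2=\min_\mu\Big[J\cdot G(\mu)^{-1}J+\lambda\,v\cdot G(\mu)\,v\Big].$$
*The minimum is attained only by the rigid strings of winding $v-\Theta J$, placed at the centre of $AdS_5$ and at a minimizing $\mu$.*

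The second term of $\Gamma$ has a simple meaning. For $v=\Theta J+m$, level matching requires $|m\cdot J|$ oscillator quanta. Each costs $\sqrt{1+\lambda/J_\xi^2}-1$, the BMN energy of the first mode above the bound [20].

The choice $v=\Theta J$ always satisfies $J\cdot v=0$, and $|v|/j$ is then of order $\hat\gamma$. So at any fixed $\hat\gamma$ a point-like string is the true ground state as long as $\Theta J$ is small. For $Y^{p,q}$ the function $U$ is then the point-particle expression of [9] at $J_y=J_\theta=0$. Rigid strings of the type (5.12) are familiar on the deformed sphere [7]. What (b) adds is their global minimality, on every toric $X$.

Finally, consider the supersymmetric deformation and integer charges on a fixed interior ray with $J_{\rm fl}\ne0$. Let $d=\gcd(J_2,J_3)$. Then $\Theta J=\beta d\,m_0$, where $m_0\in\Lambda$ is primitive, depends only on the ray, and satisfies $J\cdot m_0=0$. The twists $(\beta d-n)m_0$ with $n\in\mathbb Z$ bound $\Gamma$ from above. Completing $m_0$ to a basis of $\Lambda$ bounds it from below. For $J_\xi\ge\sqrt\lambda$ this gives
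$$E_0^2-J_\xi^2\ \asymp\ \lambda\,\mathrm{dist}(\beta d,\mathbb Z)^2 ,$$
with constants that depend only on $X$ and the ray. When $\beta d$ is close enough to an integer, part (b) gives the energy exactly.

## 6 Discussions

One object, the torus element $\exp(2\pi\Theta J)$, controls all three results. For the string it is the obstruction to closing an orbit of the torus action. In the quiver it is the holonomy of the local system $\chi$. When it acts non-trivially on the orbit over $J/J_\xi$, the BPS string and the short multiplets of charge $J$ disappear together. For interior charges, (5.7) measures the energy that this costs.

Result 2 compares two independent computations. We have not derived it by quantizing the superstring, although the appearance of $H_*(\mathcal M_J)$ suggests a derivation from fermionic zero modes. Its reading in terms of multiplets relies on the dictionary of [10, 11]. That dictionary does not include the low-charge effects special to $SU(N)$ gauge groups, such as those found in [21].

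The constants in Result 3 are not explicit, and we have not shown that they stay uniform as $J$ approaches the boundary of the cone. It would be interesting to treat that region, where we expect giant magnons to compete with circular strings. Complex $\beta$ is another natural extension. The computation of section 4 applies to it without change, but the dual background is no longer of the form (2.2).

## Appendix A: Hamiltonian and conserved quantities

Put $\Pi=\sqrt\lambda\,\Theta$. Separating (2.2) and its inverse into symmetric and antisymmetric parts gives
$$g=\tilde g-B\tilde g^{-1}B,\qquad \tilde g^{-1}=g^{-1}-\Pi g\Pi,\qquad \tilde g^{-1}B=-\Pi g .$$
In conformal gauge the Lagrangian is $\frac{\sqrt\lambda}{4\pi}(\tilde g+B)(\partial_+x,\partial_-x)$, with $\partial_\pm=\partial_\tau\pm\partial_\sigma$. In units of $\sqrt\lambda/2\pi$ the momentum is $p=\tilde g\dot x-Bx'$. The identities above yield
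$$\tilde g(\dot x,\dot x)+\tilde g(x',x')=|p|^2+|x'+\Pi p|^2,\qquad \tilde g(\dot x,x')=p\cdot x'=p\cdot(x'+\Pi p).$$
This is the Hamiltonian form of the equivalence with twisted strings [5, 6]. Including the undeformed $AdS_5$ directions, the Virasoro constraints on phase space are
$$-\frac{p_t^2}{N^2}-N^2t'^2+|p|^2+|Dx|^2=0,\qquad p_t\,t'+p\cdot Dx=0 .$$
Setting $t=\tau$ and $E=-\sqrt\lambda\,\langle p_t\rangle$ gives (2.4) and (2.5). Both $\tilde g$ and $B$ are $T$-invariant, so $J$ is the conserved Noether charge.

## Appendix B: Some facts about dimer models

Paths are composed from left to right. Each arrow $b$ bounds two faces, $b\,r_b^+$ and $b\,r_b^-$, and its F-term is $r_b^+=r_b^-$. All face cycles based at a vertex $i$ define the same element $\omega_i$ of $A$. A perfect matching is a set of arrows that contains exactly one arrow of each face. The degree of a path in a matching is the number of its arrows that belong to the matching.

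For a consistent dimer model of the cone over $X$, each corner $v_a$ of the toric diagram corresponds to a unique perfect matching $P_a$, and the following statements hold.

**(B1)** [22, 23] The algebra $A$ embeds in $\hat A=A[\omega^{-1}]$, in which the arrows are invertible, and $\hat A$ is a matrix algebra over $\mathbb C[\Lambda^*]$. At each vertex there is exactly one closed path in $\hat A$ of each charge $J\in\Lambda^*$, and its degree in $P_a$ is $J\cdot v_a$. A path in $\hat A$ belongs to $A$ if and only if its degree in every $P_a$ is non-negative.

**(B2)** [24] Two adjacent corner matchings differ precisely on the zigzag paths normal to the side that joins the corners. The number of these paths is the lattice length of the side, which is one for smooth $X$. The arrows of such a path are dual to a non-contractible simple closed curve in the dimer graph.

**(B3)** [22, 25] The bimodule $A$ has a projective resolution of length three, whose terms are generated by the vertices, the arrows, the relations $r_b$ and the cycles $\omega_i$. Its first two maps are
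$$b\mapsto b\otimes1-1\otimes b,\qquad r_b\mapsto\sum_{r_b^+=ub'u'}u\otimes b'\otimes u'-\sum_{r_b^-=ub'u'}u\otimes b'\otimes u' .$$
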